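# Multiple-Antenna Fading Coherent Channels with Discrete Inputs: A Short Proof of the High-SNR Characterization of the Constrained Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rodrigues determined the high signal-to-noise ratio behavior of the average minimum mean-squared error (MMSE) and the average mutual information of a multiple-antenna fading coherent channel with equiprobable discrete inputs. We give a short proof of this characterization, under the same hypothesis and with the same constants. Writing the posterior variance as a sum over pairs of inputs bounds the MMSE on both sides by one sum. The limit of that sum, found by dominated convergence, places the normalized MMSE strictly inside the required interval. No asymptotic expansion is therefore needed, and the remainder terms of the original statement can be deleted. The same identity gives the exact leading coefficient for non-degenerate Rayleigh and Ricean channels.

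## I. Introduction

With Gaussian inputs, the capacity of the i.i.d. Rayleigh fading coherent channel with $n_t$ transmit and $n_r$ receive antennas grows like $\min(n_t,n_r)\log s$ in the signal-to-noise ratio $s$ [2]. With $M$ equiprobable transmit vectors the rate cannot exceed $\log M$, and the question becomes how fast it approaches that value. Rodrigues [1, Theorems 1 and 2] proved that

$$
\overline{\mathsf{mmse}}(s)=\frac{\epsilon_{\mathsf d}(s)}{s^{\mathsf d+1}}+\mathcal O\!\left(\frac1{s^{\mathsf d+2}}\right),
\qquad
\bar{\mathsf I}(s)=\log M-\frac{\epsilon'_{\mathsf d}(s)}{s^{\mathsf d}}+\mathcal O\!\left(\frac1{s^{\mathsf d+1}}\right),
\tag{1}
$$

where $\mathsf d$ is the diversity gain. The coefficients $\epsilon_{\mathsf d}$ and $\epsilon'_{\mathsf d}$ are piecewise infinitely differentiable and lie between explicit constants for all large $s$. They have the same upper and lower limits as $s^{\mathsf d+1}\overline{\mathsf{mmse}}(s)$ and $s^{\mathsf d}(\log M-\bar{\mathsf I}(s))$, respectively.

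The proof in [1] belongs to a line of work [4], [5] that bounds the MMSE and then applies the I-MMSE identity [3]. It obtains a lower bound from a genie-aided estimator and an upper bound from a nearest-neighbor estimator. It expands the fading averages of both bounds to all orders, using three theorems from [6]. Finally, it truncates the normalized quantities at the two constants and absorbs the excess into the remainders in (1).

Ouyang and Yang [7] rederived MMSE bounds and the diversity gain from the same two estimators. Exact coefficients have been expressed through Mellin transforms for one transmit antenna by Ramos and Rodrigues [8], and for a single stream over a keyhole channel by Ouyang *et al.* [9]. Those computations rely on a reduction to a scalar channel.

The expansions and the truncation in [1] have a common cause. The nearest-neighbor bound has a leading coefficient exactly equal to the upper constant of the theorem. It thus allows the normalized MMSE to overshoot that constant, and the overshoot has to be estimated and removed. We use an algebraic bound whose leading coefficient is strictly smaller, so a single limit suffices.

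We keep from [1] the reduction to pairwise distances and the use of the I-MMSE identity. Our other tools are also classical. The pairwise formula for a variance is due to Lagrange, and is familiar in estimation as a comparison of two samples from the posterior (e.g., [10]). The comparison of a minimum with a harmonic mean is standard in hypothesis testing (e.g., [11]). Reading a fading average off the density near the origin is the method of Wang and Giannakis [12].

### A. Contributions

- A proof of (1) from one variance identity and one application of dominated convergence. It needs no auxiliary estimators, asymptotic series, remainder estimates or truncation. The only external result beyond textbook facts is the I-MMSE identity for a fixed channel.
- A stronger conclusion. The remainders in (1) can be taken to be zero, and the coefficients are smooth everywhere. The smoothness of the average MMSE, which [1] uses without proof, is verified for every fading law.
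- The existence and value of the limiting coefficients for non-degenerate Rayleigh and Ricean fading. In [1], existence rests on numerical evidence. This complement is not needed for the proof of (1).

### B. Organization

Section II sets up the model. Section III states three lemmas and the two main theorems, which are proved in Appendices A–D. Section IV treats Rayleigh and Ricean fading, and Section V concludes.

### C. Notation

Vectors and matrices are in boldface, $\dagger$ is the conjugate transpose, and logarithms are natural. The sum $\sum_{i\ne j}$ runs over ordered pairs. Integrals over vectors are taken on $\mathbb C^{n_r}$, and $\varphi(\mathbf y)=\pi^{-n_r}e^{-\|\mathbf y\|^2}$ is the $\mathcal{CN}(\mathbf 0,\mathbf I)$ density. As in [1], the primes on $\epsilon$ and $k$ are labels and do not denote derivatives.

## II. System Model

The channel is

$$
\mathbf y=\sqrt s\,\mathbf H\mathbf x+\mathbf n .
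$$

The input $\mathbf x$ is uniform on $M\ge2$ distinct vectors $\mathbf x_1,\dots,\mathbf x_M\in\mathbb C^{n_t}$. The noise $\mathbf n$ has density $\varphi$, and $\mathbf H$ is a random $n_r\times n_t$ matrix known to the receiver. The three are independent. We need no power normalization, and $\mathbf H$ need not be Gaussian.

For a given channel matrix, let $\mathsf I(s;\mathbf H)$ be the mutual information between $\mathbf x$ and $\mathbf y$, and let

$$
\mathsf{mmse}(s;\mathbf H)=\mathbb E\big\{\|\mathbf H\mathbf x-\mathbb E\{\mathbf H\mathbf x\mid\mathbf y,\mathbf H\}\|^2\,\big|\,\mathbf H\big\}.
$$

Their averages over $\mathbf H$ are the constrained capacity $\bar{\mathsf I}(s)$ and the average MMSE $\overline{\mathsf{mmse}}(s)$. We write $d_{ij}=\|\mathbf H\mathbf x_i-\mathbf H\mathbf x_j\|$.

## III. Characterization of the Constrained Capacity

We first compare the MMSE of a fixed channel with a sum over pairs. We then average that sum over the fading, and finally integrate in $s$ to reach the mutual information.

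Fix $\mathbf H$. Let $f_i(\mathbf y)=\varphi(\mathbf y-\sqrt s\,\mathbf H\mathbf x_i)$ be the likelihoods, and put $F=\sum_k f_k$. Define

$$
b(t)=\int\frac{\varphi(\mathbf y)\,\varphi(\mathbf y-\mathbf g)}{\varphi(\mathbf y)+\varphi(\mathbf y-\mathbf g)}\,d\mathbf y
\quad\text{for }\|\mathbf g\|^2=t,
\qquad
U(s;\mathbf H)=\frac1{2M}\sum_{i\ne j}d_{ij}^2\,b(s\,d_{ij}^2).
$$

The first integral depends only on $t$ because $\varphi$ is rotation invariant.

**Lemma 1.** *For every $\mathbf H$ and $s>0$,*

$$
\mathsf{mmse}(s;\mathbf H)=\frac1{2M}\sum_{i\ne j}d_{ij}^2\int\frac{f_if_j}{F}\,d\mathbf y,
\tag{2}
$$

*and*

$$
\frac{U(s;\mathbf H)}{M-1}\le\mathsf{mmse}(s;\mathbf H)\le U(s;\mathbf H).
\tag{3}
$$

*Proof:* See Appendix A.

The lower bound in (3) coincides with the genie bound of [1, Appendix A] and [7]. The upper bound replaces the nearest-neighbor bound.

Now let $\mathbf H$ be random, and adopt the hypothesis of [1].

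**Assumption A.** *For $i\ne j$, the variable $d_{ij}^2$ has a density $p_{ij}$ which, together with all its derivatives, is continuous and integrable on $[0,\infty)$.*

Put

$$
p=\sum_{i\ne j}p_{ij},\qquad
\mathsf d=1+\min\{n\ge0:p^{(n)}(0)\ne0\},\qquad
S=p^{(\mathsf d-1)}(0).
$$

As in [1], $\mathsf d$ is understood to be finite. Define

$$
A=\frac2M\cdot\frac{\mathsf d\,4^{\mathsf d}}{\sqrt\pi}\cdot\frac{\Gamma(\mathsf d+3/2)}{\Gamma(\mathsf d+2)}\cdot S .
\tag{4}
$$

In terms of $A$, the four bounding constants of [1, Theorems 1 and 2] are

$$
k_{\mathsf{LB}_{\mathsf d}}S=\frac{A}{4(M-1)},\qquad
k_{\mathsf{UB}_{\mathsf d}}S=A,\qquad
k'_{\mathsf{UB}_{\mathsf d}}S=\frac{A}{4(M-1)\,\mathsf d},\qquad
k'_{\mathsf{LB}_{\mathsf d}}S=\frac A{\mathsf d}.
\tag{5}
$$

**Lemma 2.** *Under Assumption A, we have $A>0$ and*

$$
\lim_{s\to\infty}s^{\mathsf d+1}\,\mathbb E\{U(s;\mathbf H)\}=\theta A,
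$$

*where $\theta$ depends only on $\mathsf d$ and satisfies $\tfrac12\le\theta<1$.*

*Proof:* See Appendix B.

Lemmas 1 and 2 give all the bounds. The next lemma serves only the differentiability clause of the theorems. For the scalar channel without fading, see [13].

**Lemma 3.** *For every law of $\mathbf H$, the function $\overline{\mathsf{mmse}}$ is infinitely differentiable on $(0,\infty)$.*

*Proof:* See Appendix C.

**Theorem 1.** *Under Assumption A,*

$$
\overline{\mathsf{mmse}}(s)=\frac{\epsilon_{\mathsf d}(s)}{s^{\mathsf d+1}},
$$

*where $\epsilon_{\mathsf d}$ is infinitely differentiable on $(0,\infty)$ and, for some $s_0$,*

$$
\frac{A}{4(M-1)}\le\epsilon_{\mathsf d}(s)\le A\qquad\text{for all }s\ge s_0 .
\tag{6}
$$

*Proof:* See Appendix D.

**Theorem 2.** *Under Assumption A,*

$$
\bar{\mathsf I}(s)=\log M-\frac{\epsilon'_{\mathsf d}(s)}{s^{\mathsf d}},
$$

*where $\epsilon'_{\mathsf d}$ is infinitely differentiable on $(0,\infty)$ and, with the same $s_0$,*

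$$
\frac{A}{4(M-1)\,\mathsf d}\le\epsilon'_{\mathsf d}(s)\le\frac A{\mathsf d}\qquad\text{for all }s\ge s_0 .
\tag{7}
$$

*Proof:* See Appendix D.

By (5), these are Theorems 1 and 2 of [1] with both remainders equal to zero. The clauses on upper and lower limits hold automatically, because the coefficients are now the normalized quantities themselves.

## IV. Rayleigh and Ricean Fading Coherent Channels

Since (2) is exact, it also identifies the limits of the coefficients when the fading is Gaussian. Let

$$
\mathbf H=\bar{\mathbf H}+\boldsymbol\Theta_R^{1/2}\,\mathbf H_w\,\boldsymbol\Theta_T^{1/2},
\tag{8}
$$

where $\bar{\mathbf H}$ is deterministic, $\mathbf H_w$ has independent $\mathcal{CN}(0,1)$ entries, and $\boldsymbol\Theta_R$ and $\boldsymbol\Theta_T$ are positive definite. This includes the i.i.d. Rayleigh, correlated Rayleigh and Ricean channels of [1, Theorems 3–5].

For $\mathbf e=\mathbf x_j-\mathbf x_i\ne\mathbf 0$, the vector $\mathbf H\mathbf e$ has law $\mathcal{CN}\big(\bar{\mathbf H}\mathbf e,(\mathbf e^\dagger\boldsymbol\Theta_T\mathbf e)\boldsymbol\Theta_R\big)$. Let $q_{ij}$ be its density, which is bounded, continuous and positive. Let $\Lambda_{ij}$ be the set of $\lambda\in\mathbb C$ for which $\mathbf x_i+\lambda\mathbf e$ is a constellation point. It contains $0$ and $1$.

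**Theorem 3.** *For the channel (8), $s^{n_r+1}\overline{\mathsf{mmse}}(s)\to\epsilon$ and $s^{n_r}(\log M-\bar{\mathsf I}(s))\to\epsilon/n_r$ as $s\to\infty$, where*

$$
\epsilon=\frac1{2M}\sum_{i\ne j}q_{ij}(\mathbf 0)\iint\frac{\|\mathbf g\|^2\,\varphi(\mathbf y)\,\varphi(\mathbf y-\mathbf g)}{\sum_{\lambda\in\Lambda_{ij}}\varphi(\mathbf y-\lambda\mathbf g)}\,d\mathbf y\,d\mathbf g\in(0,\infty).
$$

*Proof:* Fix $i\ne j$, and write $\mathbf x_k-\mathbf x_i=\lambda_k\mathbf e+\mathbf z_k$ with $\mathbf e^\dagger\boldsymbol\Theta_T\mathbf z_k=0$. The cross-covariance of $\mathbf H\mathbf z_k$ and $\mathbf H\mathbf e$ is $(\mathbf e^\dagger\boldsymbol\Theta_T\mathbf z_k)\boldsymbol\Theta_R=\mathbf 0$. After centering, these vectors are jointly circularly symmetric Gaussian. Hence the family $(\mathbf H\mathbf z_k)_k$ is independent of $\mathbf g=\sqrt s\,\mathbf H\mathbf e$, which has density $s^{-n_r}q_{ij}(\mathbf g/\sqrt s)$. Translating $\mathbf y$ by $\sqrt s\,\mathbf H\mathbf x_i$ gives

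$$
s^{n_r+1}\,\mathbb E\left\{d_{ij}^2\int\frac{f_if_j}F\,d\mathbf y\right\}
=\mathbb E\iint q_{ij}\!\left(\frac{\mathbf g}{\sqrt s}\right)
\frac{\|\mathbf g\|^2\,\varphi(\mathbf y)\,\varphi(\mathbf y-\mathbf g)}{\sum_k\varphi(\mathbf y-\lambda_k\mathbf g-\sqrt s\,\mathbf H\mathbf z_k)}\,d\mathbf y\,d\mathbf g .
$$

If $\mathbf z_k\ne\mathbf 0$, then $\mathbf H\mathbf z_k\ne\mathbf 0$ almost surely, so the $k$th term of the denominator tends to zero. The other terms are exactly those indexed by $\Lambda_{ij}$.

Keeping only $k=i,j$ in the denominator bounds the integrand by $(\sup q_{ij})\,\|\mathbf g\|^2\min\{\varphi(\mathbf y),\varphi(\mathbf y-\mathbf g)\}$. This is integrable by (11) below. Dominated convergence and (2) give the first limit. The second follows from (13) below, which applies because all $d_{ij}$ with $i\ne j$ are almost surely positive. ∎

Thus a pair of inputs interacts at leading order only with the inputs on the complex line through it. If no three inputs lie on a complex line, then every $\Lambda_{ij}$ equals $\{0,1\}$. The same computation then gives $s^{n_r+1}\mathbb E\{U\}\to\epsilon$, so the upper bound in (3) is asymptotically exact on average.

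## V. Conclusions

The characterization in [1] follows from the pairwise formula for the posterior variance and one limit. The strict inequality $\theta<1$ removes both the asymptotic expansions from the proof and the remainders from the statement. For non-degenerate Gaussian fading the same formula gives the exact leading coefficient. We do not address the rate of convergence to that coefficient, or the higher-order expansion conjectured in [1].

## Appendix A: Proof of Lemma 1

Put $\mathbf u_i=\mathbf H\mathbf x_i$. The conditional mean of $\mathbf H\mathbf x$ given $\mathbf y$ is $\mathbf c=\sum_i f_i\mathbf u_i/F$, so

$$
\mathsf{mmse}(s;\mathbf H)=\frac1M\int V\,d\mathbf y,\qquad V=\sum_i f_i\|\mathbf u_i-\mathbf c\|^2 .
$$

Expand $d_{ij}^2=\|(\mathbf u_i-\mathbf c)-(\mathbf u_j-\mathbf c)\|^2$, multiply by $f_if_j$, and sum over all $i,j$. The cross terms vanish because $\sum_i f_i(\mathbf u_i-\mathbf c)=\mathbf 0$. This leaves $\sum_{i\ne j}f_if_jd_{ij}^2=2FV$, which proves (2). Moreover,

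$$
2V=\sum_{i\ne j}\frac{f_if_j}{F}\,d_{ij}^2
\le\sum_{i\ne j}\frac{f_if_j}{f_i+f_j}\,d_{ij}^2
\le\sum_{i\ne j}\big(f_i\|\mathbf u_i-\mathbf c\|^2+f_j\|\mathbf u_j-\mathbf c\|^2\big)
=2(M-1)V .
$$

The first inequality uses $F\ge f_i+f_j$. The second uses the triangle inequality and the Cauchy–Schwarz inequality in the form $(a_1+a_2)^2\le(f_i^{-1}+f_j^{-1})(f_ia_1^2+f_ja_2^2)$. Integrating over $\mathbf y$ and dividing by $2M$ gives $\mathsf{mmse}\le U\le(M-1)\,\mathsf{mmse}$, which is (3). ∎

## Appendix B: Proof of Lemma 2

Put $r(t)=p(t)/t^{\mathsf d-1}$. By Taylor's theorem, $r(t)\to S/(\mathsf d-1)!$ as $t\downarrow0$. Since $p\ge0$ and $S\neq0$, both $S$ and $A$ are positive. Also $p\le p(0)+\int_0^\infty|p^{(1)}|<\infty$, so $r$ is bounded on $(0,\infty)$. The substitution $u=st$ gives

$$
s^{\mathsf d+1}\,\mathbb E\{U\}
=\frac{s^{\mathsf d+1}}{2M}\int_0^\infty t\,b(st)\,p(t)\,dt
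=\frac1{2M}\int_0^\infty u^{\mathsf d}\,b(u)\,r(u/s)\,du .
\tag{9}
$$

For positive numbers $a_1,a_2$ we have $\frac12\min\{a_1,a_2\}\le a_1a_2/(a_1+a_2)<\min\{a_1,a_2\}$. Therefore

$$
\tfrac12\,m(u)\le b(u)<m(u),
\tag{10}
$$

where, for $\|\mathbf g\|^2=u$ and a real variable $\xi\sim\mathcal N(0,\tfrac12)$,

$$
m(u)=\int\min\{\varphi(\mathbf y),\varphi(\mathbf y-\mathbf g)\}\,d\mathbf y=\Pr\{4\xi^2>u\}.
\tag{11}
$$

To see the last equality, split the integral along the hyperplane bisecting $\mathbf 0$ and $\mathbf g$. Each side contributes $\Pr\{\xi>\sqrt u/2\}$. It follows that

$$
\int_0^\infty u^{\mathsf d}m(u)\,du
=\frac{\mathbb E\{(4\xi^2)^{\mathsf d+1}\}}{\mathsf d+1}
=\frac{4^{\mathsf d+1}\,\Gamma(\mathsf d+3/2)}{(\mathsf d+1)\sqrt\pi}.
$$

By (10), $\int_0^\infty u^{\mathsf d}b(u)\,du$ is $\theta$ times this number, with $\frac12\le\theta<1$. The directions orthogonal to $\mathbf g$ integrate out of $b$, so $\theta$ depends only on $\mathsf d$. Dominated convergence in (9), together with (4), now yields

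$$
s^{\mathsf d+1}\,\mathbb E\{U\}\longrightarrow
\frac1{2M}\cdot\frac S{(\mathsf d-1)!}\cdot\theta\cdot\frac{4^{\mathsf d+1}\,\Gamma(\mathsf d+3/2)}{(\mathsf d+1)\sqrt\pi}=\theta A .\qquad∎
$$

## Appendix C: Proof of Lemma 3

We differentiate under the expectation. For a fixed $i$, put

$$
\mathbf v_k=\sqrt s\,\mathbf H(\mathbf x_i-\mathbf x_k),\qquad
\alpha_k=\|\mathbf v_k\|^2,\qquad
\beta_k=\Re(\mathbf n^\dagger\mathbf v_k),\qquad
w_k=e^{-\alpha_k-2\beta_k}.
$$

For a polynomial $P(\alpha,\beta)$, let $\langle P\rangle_i=\sum_kP(\alpha_k,\beta_k)w_k\big/\sum_kw_k$. At $\mathbf y=\sqrt s\,\mathbf H\mathbf x_i+\mathbf n$ we have $f_k/f_i=w_k$, so (2) gives

$$
s\,\overline{\mathsf{mmse}}(s)=\frac1{2M}\sum_i\mathbb E\{\langle\alpha\rangle_i\}.
$$

Each $|\langle P\rangle_i|$ is bounded by a polynomial in $\|\mathbf n\|$, uniformly in $s$ and $\mathbf H$. This is clear for the terms with $\|\mathbf v_k\|\le4\|\mathbf n\|$. The other terms are bounded by a constant, since they satisfy $|\beta_k|\le\alpha_k/4$ and $w_k\le e^{-\alpha_k/2}$, while the denominator is at least $w_i=1$.

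The operator $D=s\,\partial/\partial s$ satisfies $D\alpha_k=\alpha_k$, $D\beta_k=\beta_k/2$ and $Dw_k=-(\alpha_k+\beta_k)w_k$. By the quotient rule and induction, each $D^n\langle\alpha\rangle_i$ is a finite sum of products of averages $\langle P\rangle_i$. It thus has an integrable bound independent of $s$, which justifies differentiation to every order. ∎

## Appendix D: Proofs of Theorems 1 and 2

Define $\epsilon_{\mathsf d}(s)=s^{\mathsf d+1}\overline{\mathsf{mmse}}(s)$, which is smooth by Lemma 3. Averaging (3) and applying Lemma 2 gives

$$
\frac A{4(M-1)}<\frac{\theta A}{M-1}\le\liminf_{s\to\infty}\epsilon_{\mathsf d}(s)\le\limsup_{s\to\infty}\epsilon_{\mathsf d}(s)\le\theta A<A .
\tag{12}
$$

The outer inequalities are strict, so (6) holds for all large $s$. This proves Theorem 1.

For Theorem 2 we use the I-MMSE identity [3, Theorem 2]. If $\mathbf a$ is a real random vector with finite second moment and $\mathbf w$ is an independent standard Gaussian vector, then

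$$
\frac{d}{d\gamma}\,\mathsf I(\mathbf a;\sqrt\gamma\,\mathbf a+\mathbf w)
=\frac12\,\mathbb E\big\{\|\mathbf a-\mathbb E\{\mathbf a\mid\sqrt\gamma\,\mathbf a+\mathbf w\}\|^2\big\}.
$$

For fixed $\mathbf H$, take $\mathbf a=(\Re\,\mathbf H\mathbf x,\Im\,\mathbf H\mathbf x)$ and $\gamma=2s$. This gives $\partial\,\mathsf I(s;\mathbf H)/\partial s=\mathsf{mmse}(s;\mathbf H)$.

The $d_{ij}^2$ have densities, so the points $\mathbf H\mathbf x_i$ are distinct for almost every $\mathbf H$. For such $\mathbf H$, the input can be recovered from $\mathbf y/\sqrt s=\mathbf H\mathbf x+\mathbf n/\sqrt s$ with error probability tending to zero. Fano's inequality then gives $\mathsf I(s;\mathbf H)\to\log M$. Integrating from $s$ to $\infty$ and averaging over $\mathbf H$ by Tonelli's theorem, we obtain

$$
\log M-\bar{\mathsf I}(s)=\int_s^\infty\overline{\mathsf{mmse}}(t)\,dt .
\tag{13}
$$

Hence $\epsilon'_{\mathsf d}(s)=s^{\mathsf d}(\log M-\bar{\mathsf I}(s))$ is smooth, and

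$$
\epsilon'_{\mathsf d}(s)=\int_1^\infty\epsilon_{\mathsf d}(su)\,u^{-\mathsf d-1}\,du .
$$

The weight $u^{-\mathsf d-1}$ has total mass $1/\mathsf d$, so (6) implies (7). ∎
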